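\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{hyp}[theor]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ms}{\mathbb M_0^{\operatorname{sym}}}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
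\newcommand{\Ld}{\operatorname{L}}
\newcommand{\bb}{\bar{\boldsymbol b}}
\newcommand{\cc}{\bar{\boldsymbol c}}
\newcommand{\Cc}{\bar{\boldsymbol C}}
\newcommand{\Ff}{\bar{\boldsymbol F}}
\newcommand{\Bp}{\bar{\boldsymbol B}_{\operatorname{pas}}}
\newcommand{\Ba}{\bar{\boldsymbol B}_{\operatorname{act}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Qualitative homogenization of active suspensions]{A qualitative proof of homogenization\\for active suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the steady Stokes model of Bernou, Duerinckx, and Gloria for a random suspension of rigid swimmers whose propulsion responds to the locally averaged fluid deformation. Their homogenization theorem was obtained by a semi-quantitative two-scale analysis. We give a short, purely qualitative proof, for both the velocity and the pressure. Once written in terms of velocity and stress, the model is stable in the energy norm, so it suffices to build an approximate solution out of finitely many correctors. The same argument allows the averaging scale to vanish at any rate slower than the particle size, with no mixing assumption.
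\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
Swimming microorganisms modify the viscosity of the fluid that carries them, and can even lower it; see~\cite{Saintillan} for the physics. For \emph{passive} rigid particles in a Stokes flow, outside the dilute regime, homogenization was proved by oscillating test functions in~\cite{DG21}, and then under weaker separation conditions by compensated compactness~\cite{D22} and by $\Gamma$-convergence~\cite{DGperc}. Velocity-dependent interfacial forces were treated by $\Gamma$-convergence in~\cite{GMV}, and dilute swimmers with prescribed forces in~\cite{GL}. Bernou, Duerinckx, and Gloria~\cite{BDG} introduced a non-dilute model in which swimmers of size $\e$ adapt their propulsion to the fluid deformation averaged at a scale $\delta$, and they identified its nonlinear effective viscosity.

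Their proof, the only one we know, estimates the error in a two-scale expansion where the active corrector is evaluated along the microscopic solution. This calls for flux correctors, first and second derivatives of correctors with respect to the deformation, boundary layer estimates, and regularity of the limiting profile. They express doubt in~\cite[Section~3.2]{BDG} that a simpler, qualitative argument exists. We give one here, which uses none of these tools. It rests on three observations.
\begin{enumerate}[---]
\item If the stress is taken as an unknown in the whole tank, particles included, then rigidity and incompressibility become a single pointwise relation between strain and stress. The resulting system is stable, so approximate solutions need be neither rigid in the particles nor divergence-free.
\item The feedback of the fluid on the swimmers is a contraction, uniformly in $\e$ and $\delta$. In the approximate solution it can thus be frozen at its expected limit.
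\item Residuals are only measured in $\Ld^2$ and $H^{-1}$, so the macroscopic deformation can be replaced by a step function. Finitely many correctors then appear, and the ergodic theorem and Rellich's theorem suffice to control the residuals.
\end{enumerate}

Several ingredients are borrowed. The model, the correctors, and the formulas for the effective tensors are those of~\cite{BDG}. The local modification in Lemma~\ref{lem:rigid} is a variant of constructions in~\cite{DG21,D22}. Extending the stress inside stiff inclusions is an idea of Jikov, see~\cite{JKO,D22}; we obtain the extension as a Lagrange multiplier, as in Brezzi's theory~\cite{Brezzi}. Evaluating nonlinear correctors at step functions goes back to Dal Maso and Defranceschi~\cite{DMD}, and approximating correctors by stationary fields is classical~\cite[Chapter~7]{JKO}. Apart from the standard facts of analysis and ergodic theory stated below, the proof is self-contained.

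\subsection{Hydrodynamic model for active suspensions}
Let $d\ge2$, and let $(\Omega,\mathbb P)$ carry a measurable, measure-preserving, ergodic action of $\R^d$, to which stationarity always refers. The particles are random connected open sets $I_n\subset B(x_n)$ with barycenters $x_n$. We set $\Ic:=\bigcup_nI_n$ and $\lambda:=\E[\mathds1_\Ic]$. When it feels a deformation $E$ in the space $\Ms$ of symmetric trace-free matrices, the particle $I_n$ generates a force field $f_n(E)$, whose restriction to $I_n$ encodes its own propulsion force and torque.

\begin{hyp}[Particle suspension]\label{hyp:part}
The unordered family $\{(I_n,f_n)\}_n$ is stationary. For some $\vartheta>0$, each $I_n$ satisfies interior and exterior ball conditions with radius $\vartheta$ and has connected complement, and the particles are at distance at least $2\ell$ from one another, where $\ell\ge\vartheta$.
\end{hyp}

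\begin{hyp}[Swimming mechanism]\label{hyp:swim}
The field $f_n(E)\in\Ld^2(\R^d)^d$ vanishes outside $I_n+B$ and on the other particles. For some constant $C_0$ and all $E,E'\in\Ms$,
\[\|f_n(0)\|_{\Ld^2}\le C_0,\qquad\|f_n(E)-f_n(E')\|_{\Ld^2}\le C_0|E-E'|.\]
Moreover, for all rigid motions $r$,
\begin{equation}\label{eq:neutral}
\int_{\R^d}r\cdot f_n(E)=0,\qquad\int_{I_n}f_n(E)\otimes_s(x-x_n)=0.
\end{equation}
\end{hyp}

The first identity in~\eqref{eq:neutral} is the action-reaction principle. The second is the convention by which forces are extended inside the particles in~\cite[Section~1.3]{BDG}.

Let $U$ be a bounded Lipschitz domain, and set
\[\Nc_\e:=\{n:\e(I_n+\ell B)\subset U\},\qquad\Ic_\e:=\bigcup_{n\in\Nc_\e}\e I_n,\qquad U_\e:=U\setminus\overline{\Ic_\e}.\]
Let $\chi\in C^\infty_c(B)$ be nonnegative with unit mass, and let $\chi_\delta:=\delta^{-d}\chi(\frac\cdot\delta)$. Given an activity $\kappa\ge0$ and a force $h\in\Ld^2(U)^d$, the model reads
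\begin{equation}\label{eq:model}
\left\{\begin{array}{ll}
-\triangle u_\e+\nabla P_\e=h+\frac\kappa\e\sum_{n\in\Nc_\e}f_{n,\e},\quad\Div(u_\e)=0,&\text{in $U_\e$},\\[1mm]
\D(u_\e)=0,&\text{in $\Ic_\e$},\\[1mm]
\int_{\e\partial I_n}r\cdot\sigma(u_\e,P_\e)\nu+\frac\kappa\e\int_{\e I_n}r\cdot f_{n,\e}=0,&\text{for $n\in\Nc_\e$, $r$ rigid},
\end{array}\right.
\end{equation}
where $\sigma(u,P):=2\D(u)-P\Id$, where $\nu$ is the outward normal to the particles, and where
\[f_{n,\e}:=f_n\Big(\fint_{\e I_n}\chi_\delta\ast\D(u_\e)\Big)(\tfrac\cdot\e).\]
We call a vector field \emph{rigid} if its symmetrized gradient vanishes in the particles. A weak solution of~\eqref{eq:model} consists of a rigid divergence-free $u_\e\in H^1_0(U)^d$ and of a pressure $P_\e\in\Ld^2(U_\e)$ with zero mean, such that for all rigid $v\in H^1_0(U)^d$,
\begin{equation}\label{eq:weak}
\int_{U_\e}\sigma(u_\e,P_\e):\D(v)=\int_{U_\e}h\cdot v+\tfrac\kappa\e\sum_{n\in\Nc_\e}\int_Uf_{n,\e}\cdot v.
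\end{equation}
Velocities are extended by zero outside $U$, and pressures by zero inside the particles.

\subsection{Main results: well-posedness and homogenization}
For $E\in\Ms$, the passive and active correctors $(\psi_E,\Sigma_E)$ and $(\phi_E,\Pi_E)$ are defined by the following requirements. The fields $\nabla\psi_E,\Sigma_E,\nabla\phi_E,\Pi_E$ are stationary, square-integrable, and centered; $\psi_E+Ex$ and $\phi_E$ are rigid and divergence-free; and for all rigid $v\in H^1(\R^d)^d$ with compact support,
\begin{equation}\label{eq:cor}
\int_{\R^d\setminus\Ic}\sigma(\psi_E+Ex,\Sigma_E):\D(v)=0,\qquad
\int_{\R^d\setminus\Ic}\sigma(\phi_E,\Pi_E):\D(v)=\sum_n\int_{\R^d}f_n(E)\cdot v.
\end{equation}
Their existence and uniqueness are proved in Lemma~\ref{lem:cor}. We write $\Mc[a_n]:=\E\big[\sum_n\frac{\mathds1_{I_n}}{|I_n|}a_n\big]$ and define
\begin{align*}
2(\Bp-\Id)E+(\bb:E)\Id&:=\Mc\Big[\int_{\partial I_n}\sigma(\psi_E+Ex,\Sigma_E)\nu\otimes_s(x-x_n)\Big],\\
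2\Cc(E)+\cc(E)\Id&:=\Mc\Big[\int_{\partial I_n}\sigma(\phi_E,\Pi_E)\nu\otimes_s(x-x_n)\Big],\\
\Ff(E)&:=-\Mc\Big[\int_{\R^d}f_n(E)\otimes(x-x_n)\Big],\qquad\Ba:=\Cc+\tfrac12\Ff,
\end{align*}
where $\Bp E$ and $\Cc(E)$ are trace-free. We shall see that, for all $E,E'\in\Ms$,
\begin{equation}\label{eq:dual}
\begin{aligned}
E':\Bp E&=\E\big[(\D(\psi_{E'})+E'):(\D(\psi_E)+E)\big],\\
E':2\Ba(E)&=-\Mc\Big[\int_{\R^d}\big(\psi_{E'}+E'(x-x_n)\big)\cdot f_n(E)\Big].
\end{aligned}
\end{equation}
Both results below assume that
\begin{equation}\label{eq:small}
\kappa\ell^{-d}\le c,
\end{equation}
for a small enough constant $c>0$ depending only on $d,\vartheta,C_0,U,\chi$.

\begin{prop}[Well-posedness]\label{prop:wp}
Assume Hypotheses~\ref{hyp:part} and~\ref{hyp:swim}, condition~\eqref{eq:small}, and $\e\ell\le\delta$. Almost surely, the system~\eqref{eq:model} has a unique weak solution, and
\[\|\nabla u_\e\|_{\Ld^2(U)}+\|P_\e\|_{\Ld^2(U_\e)}\lesssim(1+\kappa)\big(\kappa\ell^{-\frac d2}+\|h\|_{\Ld^2(U_\e)}\big).\]
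\end{prop}

\begin{theor}[Homogenization]\label{th:main}
Assume Hypotheses~\ref{hyp:part} and~\ref{hyp:swim} and condition~\eqref{eq:small}. Let $h\in\Ld^2(U)^d$, and let $\delta=\delta_\e$ satisfy $\delta_\e\to\delta_0\in[0,\infty)$ and $\e/\delta_\e\to0$ as $\e\downarrow0$. With the convention $\chi_0\ast g:=g$, the system
\begin{equation}\label{eq:hom}
\left\{\begin{array}{l}
-\Div\big(2\Bp\D(\bar u)+2\kappa\Ba(\bar W)\big)+\nabla\bar P=(1-\lambda)h,\\[1mm]
\Div(\bar u)=0,\qquad\bar W=\chi_{\delta_0}\ast\D(\bar u),
\end{array}\right.\qquad\text{in $U$},
\end{equation}
has a unique solution $(\bar u,\bar P)\in H^1_0(U)^d\times\Ld^2(U)$ with $\int_U\bar P=0$. Almost surely, as $\e\downarrow0$,
\[u_\e\cvf\bar u\quad\text{in $H^1_0(U)^d$},\qquad P_\e\mathds1_{U_\e}\cvf(1-\lambda)\bar p\quad\text{in $\Ld^2(U)$},\]
where
\[\bar p:=\bar P+\bb:\D(\bar u)+\kappa\Big(\cc(\bar W)-\fint_U\cc(\bar W)\Big).\]
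\end{theor}

For fixed $\delta>0$, this is the main theorem of~\cite{BDG}, namely Theorem~1.7 there, under weaker assumptions. That theorem requires $h\in W^{1,\infty}$, forces that are smooth in $E$, and smallness of $\kappa\ell^{\eta-d}$ for some $\eta>0$, which implies~\eqref{eq:small} because $\ell\ge\vartheta$. The case $\delta_0=0$ contains~\cite[Theorem~1.8]{BDG}, which further needs quantitative mixing, a structural assumption at large strain rates, and $\e\delta^{-s}\to0$ for some $s>d+1$. We obtain no convergence rates, and we do not revisit the dilute expansion of~\cite{BDG}.

\begin{rem}[Conventions]
Our formulation makes the following points of~\cite{BDG} explicit.
\begin{enumerate}[(i)]
\item Forces are rescaled as in the proofs of~\cite{BDG}. The prefactor $\e^{-d}$ printed in the definition of $f_{n,\e}$ there is incompatible with the energy estimate and must be dropped.
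\item Three assumptions are used there without being listed. Particles and forces are jointly ergodic (otherwise the limit can be random). Particles enclose no cavity (otherwise $P_\e$ is not unique). Swimmers push on the fluid and not on other particles (otherwise the forces in~\eqref{eq:model} are not neutral).
\item We keep the trace of $\Ff$, as is done in Section~2.2 and in the proof of~\cite{BDG}, whereas the statement there retains only the trace-free part. This does not affect the velocity. With the trace-free convention, $\cc$ must be replaced by $\cc+\frac1d\tr\Ff$ in $\bar p$. The trace need not vanish: if $f_n(E)=\nabla g_n(E)$ with $g_n(E)$ compactly supported in the fluid, then $\Ff(E)=\Mc[\int g_n(E)]\Id$.
\end{enumerate}
\end{rem}

\medskip\noindent
{\bf Outline of the article.}
Section~\ref{sec:cor} treats the linear problem, in the tank and on the probability space at once, and deduces the correctors. Section~\ref{sec:hom} proves the stability of the nonlinear model and then the theorem.

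\medskip\noindent
{\bf Notation.}
\begin{enumerate}[---]
\item $\D(u)$ and $a\otimes_sb$ are the symmetric parts of $\nabla u$ and $a\otimes b$, and $\langle a\rangle:=(1+|a|^2)^{1/2}$.
\item $B_r(x)$ is the ball of radius $r$ centered at $x$; we omit $r$ if $r=1$, and $x$ if $x=0$.
\item $\lesssim$ means $\le$ up to a factor depending only on $d,\vartheta,C_0,U,\chi$.
\end{enumerate}

\section{Corrector problems}\label{sec:cor}

\subsection{The linear problem in mixed form}
We work simultaneously in two frameworks.
\begin{enumerate}[---]
\item \emph{Bounded framework.} The particles are $\{\e I_n\}_{n\in\Nc_\e}$, we denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $\Ld^2(U)$, and $X:=H^1_0(U)^d$.
\item \emph{Stationary framework.} The particles are $\{I_n\}_n$, we set $(a,b):=\E[a:b]$ for stationary fields, with associated norm $\|\cdot\|$, and $X$ is the completion, for the norm $\|\nabla v\|$, of the stationary vector fields $v$ with $v,\nabla v\in\Ld^2(\Omega)$.
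\end{enumerate}
In both cases $X$ is normed by $\|\nabla v\|$, and $Y$ denotes the space of square-integrable symmetric matrix fields. For $S\in Y$, we view $\Div(S)$ as the element $v\mapsto-(S,\D(v))$ of the dual space $X^*$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item On a bounded Lipschitz domain $O$, any $v\in H^1(O)^d$ is at $H^1$ distance at most $C\|\!\D(v)\|_{\Ld^2(O)}$ from the rigid motions (Korn). Any $q\in\Ld^2(O)$ with zero mean is the divergence of some $z\in H^1_0(O)^d$ with $\|\nabla z\|_{\Ld^2(O)}\le C\|q\|_{\Ld^2(O)}$ (Bogovskii). The constant is uniform over domains of bounded diameter that satisfy ball conditions with a fixed radius, as these are uniformly John domains~\cite{DRS}.
\item In the stationary framework, elements of $X$ are random fields in $H^1_\loc$, defined up to constants, with centered stationary gradients. If $\Div(S)=0$ in $X^*$, then almost every realization of $S$ is divergence-free. For stationary $a\in\Ld^k(\Omega)$, $k=1,2$, almost surely $a(\frac\cdot\e)\cvf\E[a]$ in $\Ld^k_\loc(\R^d)$. See~\cite[Chapter~7]{JKO}.
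\item In both frameworks, $\|\nabla v\|^2\le2\|\!\D(v)\|^2$ on $X$, and any scalar $q\in\Ld^2$ with zero mean is the divergence of some $z\in X$ with $\|\nabla z\|\lesssim\|q\|$. In the stationary case, take $\nabla z=\nabla^2\triangle^{-1}q$, as defined by the spectral theorem.
\end{enumerate}
The hardcore condition gives $\Mc[1]\lesssim\lambda\lesssim\ell^{-d}$, and the balls $B_2(x_n)$ have bounded overlap. For a stationary family of functions $a_n$ supported in $B_2(x_n)$, nonnegative or integrable, averaging over large balls yields
\begin{equation}\label{eq:transport}
\E\Big[\sum_na_n\Big]=\Mc\Big[\int_{\R^d}a_n\Big].
\end{equation}

Let $\pi$ be the orthogonal projection on $Y$ that sets a field to zero in the particles and takes its trace-free part in the fluid. Then
\[X_0:=\{v\in X:\D(v)=\pi\D(v)\}\]
is the subspace of rigid divergence-free fields. The \emph{pressure} $p(S)$ of $S\in Y$ is defined in the fluid as $-\frac1d\tr S$ minus its mean value over the fluid, and as zero in the particles.

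\begin{lem}[Rigid modification]\label{lem:rigid}
In both frameworks, the following holds.
\begin{enumerate}[(i)]
\item If $q\in\Ld^2$ has zero mean and vanishes in the particles, then $q=\Div(z)$ for some rigid $z\in X$ with $\|\nabla z\|\lesssim\|q\|$.
\item For all $v\in X$, there is $v'\in X_0$ with $\|\nabla(v-v')\|\lesssim\|(1-\pi)\D(v)\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $I_n^+:=I_n+\frac\vartheta2B$ are disjoint. The shells $I_n^+\setminus\overline{I_n}$ are connected and satisfy ball conditions with radius $\frac\vartheta4$. Given $v\in H^1(I_n)^d$, there is $w_n\in H^1_0(I_n^+)^d$ such that
\[\D(w_n)=\D(v)\text{ in $I_n$},\qquad\Div(w_n)\text{ is constant in the shell},\qquad\|\nabla w_n\|_{\Ld^2}\lesssim\|\!\D(v)\|_{\Ld^2(I_n)}.\]
Indeed, subtract from $v$ the rigid motion given by Korn's inequality, extend the result to $H^1_0(I_n^+)^d$ by reflection and cut-off, and correct the divergence in the shell by~(F1). The constant vanishes if $\Div(v)=0$ in $I_n$, since $\int\Div(w_n)=0$.

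Among the fields with the first two properties, choose the one of least Dirichlet energy. It depends only on $\D(v)|_{I_n}$, linearly, and the construction is measurable and commutes with translations. Set $Lv:=\sum_nw_n$, after rescaling by $\e$ in the bounded framework. Using~\eqref{eq:transport} in the stationary case, we find that $Lv\in X$ and that $\|\nabla Lv\|$ is controlled by the norm of $\D(v)$ on the particles. In addition, $v-Lv$ is rigid, and $\Div(Lv)=0$ whenever $\Div(v)$ vanishes in the particles.

For~(i), take $z_0$ with $\Div(z_0)=q$ from~(F3), and set $z:=z_0-Lz_0$. For~(ii), note that $\|(1-\pi)\D(v)\|$ controls both $\|\nabla Lv\|$ and $\|\Div(v)\|$. Apply~(i) to $q:=\Div(v-Lv)$ and set $v':=v-Lv-z$.
\end{proof}

\begin{lem}[Linear solvability and stability]\label{lem:lin}
In both frameworks, the following holds.
\begin{enumerate}[(i)]
\item There is a linear map $X^*\to X_0\times Y:b\mapsto(u,S)$ such that
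\[2\D(u)=\pi S,\qquad-\Div(S)=b,\qquad\|\nabla u\|+\|S\|\lesssim\|b\|_{X^*},\]
and such that $S=\sigma(u,p(S))$ in the fluid.
\item For all $(w,T)\in X\times Y$,
\[\|\nabla w\|+\|p(T)\|\lesssim\|2\D(w)-\pi T\|+\|\Div(T)\|_{X^*}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Riesz theorem, there is a unique $u\in X_0$ such that the linear form $b'(v):=b(v)-2(\D(u),\D(v))$ vanishes on $X_0$. Lemma~\ref{lem:rigid}(ii) then gives
\[|b'(v)|\lesssim\|b\|_{X^*}\|(1-\pi)\D(v)\|,\qquad v\in X.\]
By the Riesz theorem again, $b'(v)=(\Lambda,\D(v))$ for a unique $\Lambda$ in the closure of $(1-\pi)\D(X)$, and $\|\Lambda\|\lesssim\|b\|_{X^*}$. Set $S:=2\D(u)+\Lambda-\alpha\Id$, with the constant $\alpha$ chosen so that $\tr S$ has zero mean over the fluid. The bound on $S$ follows since the fluid, which contains the shells, has volume fraction $\gtrsim1$.

\smallskip\noindent
(ii) Denote the right-hand side by $r$. As $2(1-\pi)\D(w)=(1-\pi)(2\D(w)-\pi T)$, Lemma~\ref{lem:rigid}(ii) provides $w'\in X_0$ with $\|\nabla(w-w')\|\lesssim r$. Since $\pi\D(w')=\D(w')$,
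\[2\|\!\D(w')\|^2=2(\D(w'-w),\D(w'))+(2\D(w)-\pi T,\D(w'))+(T,\D(w'))\lesssim r\|\nabla w'\|.\]
Hence $\|\nabla w\|\lesssim r$, and thus $\|\pi T\|\lesssim r$. Finally, take a rigid $z$ with $\Div(z)=p(T)$ from Lemma~\ref{lem:rigid}(i). Then
\[\|p(T)\|^2=(\pi T,\D(z))-(T,\D(z))\lesssim r\|p(T)\|.\qedhere\]
\end{proof}

\subsection{Passive and active correctors}
We first put the swimming forces in divergence form. By~\eqref{eq:neutral}, Korn's inequality, and the Riesz theorem, there is $z\in H^1(B_2(x_n))^d$, unique up to rigid motions, such that $G_n(E):=\D(z)\mathds1_{B_2(x_n)}$ satisfies
\begin{equation}\label{eq:G}
\int_{\R^d}G_n(E):\D(v)=-\int_{\R^d}f_n(E)\cdot v,\qquad\text{for all $v\in H^1_\loc(\R^d)^d$}.
\end{equation}
Thus $\Div(G_n(E))=f_n(E)$, and Hypothesis~\ref{hyp:swim} gives
\begin{equation}\label{eq:Glip}
\|G_n(0)\|_{\Ld^2}\lesssim1,\qquad\|G_n(E)-G_n(E')\|_{\Ld^2}\lesssim|E-E'|.
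\end{equation}
The field $G_E:=\sum_nG_n(E)$ is stationary. By~\eqref{eq:transport}, by~\eqref{eq:G} with $v$ affine, and by~\eqref{eq:Glip},
\begin{equation}\label{eq:Gmean}
\E[G_E]=\Ff(E),\qquad\E\big[|G_E-G_{E'}|^k\big]\lesssim\lambda|E-E'|^k,\quad k=1,2.
\end{equation}

\begin{lem}[Correctors]\label{lem:cor}
For all $E\in\Ms$, the correctors exist and are unique, up to additive constants for $\psi_E$ and $\phi_E$. In the stationary framework, $\psi_E,\phi_E\in X$, and the stresses $\sigma(\psi_E+Ex,\Sigma_E)$ and $\sigma(\phi_E,\Pi_E)$ extend from the fluid to fields $J_E,K_E\in Y$ with
\begin{equation}\label{eq:JK}
\begin{aligned}
\pi J_E&=2(\D(\psi_E)+E),&\Div(J_E)&=0,&\E[J_E]&=2\Bp E+(\bb:E)\Id,\\
\pi K_E&=2\D(\phi_E),&\Div(K_E+G_E)&=0,&\E[K_E+G_E]&=2\Ba(E)+\cc(E)\Id.
\end{aligned}
\end{equation}
Moreover, \eqref{eq:dual} holds, $\Bp$ is symmetric with $\Bp\ge\Id$, the maps $\Ba$ and $\cc$ are Lipschitz, and the trace-free part of $\Ba$ has Lipschitz constant $\lesssim\lambda$.
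\end{lem}

\begin{proof}
We split the proof into three steps.

\step1 Construction.\\
Let $(\phi_E,K_E)$ be given by Lemma~\ref{lem:lin}(i) with $b=\Div(G_E)$. Next, let $y:=L(Ex)$, with $L$ as in the proof of Lemma~\ref{lem:rigid}. This field belongs to $X$, is divergence-free, and satisfies $\D(y)=E$ in $\Ic$ and $\|\nabla y\|^2\lesssim\lambda|E|^2$. Let $(u,S)$ be given by Lemma~\ref{lem:lin}(i) with $b=-\Div(2\D(y))$, and set
\[\psi_E:=u-y,\qquad J_E:=S+2(E-\D(y)).\]
These are linear in $E$, and $\|\nabla\psi_E\|^2\lesssim\lambda|E|^2$. The first two columns of~\eqref{eq:JK} hold by construction. By~(F2) and~\eqref{eq:G}, they imply~\eqref{eq:cor} with $\Sigma_E:=p(J_E)$ and $\Pi_E:=p(K_E)$.

\step2 Effective tensors.\\
As $\nabla\phi_E$ and $\Pi_E$ are centered, $\E[K_E\mathds1_{\R^d\setminus\Ic}]=0$. As $\Div(K_E)=-\sum_nf_n(E)$ is locally square-integrable, the normal trace of $K_E$ is continuous across $\partial I_n$. Integrating by parts and using~\eqref{eq:neutral}, we get
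\[\int_{I_n}K_E=\int_{\partial I_n}\sigma(\phi_E,\Pi_E)\nu\otimes_s(x-x_n).\]
So~\eqref{eq:transport} gives $\E[K_E]=2\Cc(E)+\cc(E)\Id$. The same computation applies to $J_E$, with $\E[J_E\mathds1_{\R^d\setminus\Ic}]=2E$. This proves the last column of~\eqref{eq:JK}. As $K_E$ is a bounded linear function of $G_E$, the maps $\Ba$ and $\cc$ are Lipschitz by~\eqref{eq:Gmean}.

Now set $e:=\D(\psi_{E'})+E'=\frac12\pi J_{E'}$. Since $J_E$ and $K_E+G_E$ are orthogonal to $\D(\psi_{E'})$, and since $(e,K_E)=(J_{E'},\D(\phi_E))=0$, we have
\[E':2\Bp E=(e,J_E)=2(e,\D(\psi_E)+E),\qquad E':2\Ba(E)=(e,K_E+G_E)=(e,G_E).\]
By~\eqref{eq:transport} and~\eqref{eq:G}, this is~\eqref{eq:dual}. The first identity shows that $\Bp$ is symmetric and that $\Bp\ge\Id$. The second one and~\eqref{eq:Gmean} yield, for $|E'|=1$,
\[|E':(\Ba(E_1)-\Ba(E_2))|\le\E[|G_{E_1}-G_{E_2}|]+\|\nabla\psi_{E'}\|\,\|G_{E_1}-G_{E_2}\|\lesssim\lambda|E_1-E_2|.\]

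\step3 Uniqueness.\\
Let $(w,Q)$ be the difference of two correctors. Set $v_R:=\chi(\frac\cdot R)(w-\fint_{B_R}w)$. By~(F2) and Rellich's theorem, $\D(v_R)=\chi(\frac\cdot R)\D(w)+o(R^{d/2})$ in $\Ld^2(\R^d)$ as $R\uparrow\infty$. As $w$ is rigid, this implies $\|\nabla Lv_R\|_{\Ld^2(\R^d)}=o(R^{d/2})$. Testing~\eqref{eq:cor} with $v_R-Lv_R$ thus gives $\int\chi(\frac\cdot R)|\!\D(w)|^2=o(R^d)$, whence $\D(w)=0$. Then $\nabla w$ is constant, and so is $Q$ in the fluid, which is connected. Both vanish by ergodicity, as they are centered.
\end{proof}

\section{Proof of the homogenization result}\label{sec:hom}
From now on, $X$, $Y$, $\|\cdot\|$, $\pi_\e$, and $p_\e$ refer to the bounded framework, so that $X^*=H^{-1}(U)^d$.

\subsection{Well-posedness and stability of the hydrodynamic model}
For an $\Ms$-valued field $W$ that is square-integrable on $\Ic_\e$, define on $U$
\[G^\e(W):=\sum_{n\in\Nc_\e}G_n\Big(\fint_{\e I_n}W\Big)(\tfrac\cdot\e).\]
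By~\eqref{eq:Glip}, bounded overlap, Jensen's inequality, and $\sharp\Nc_\e\lesssim(\e\ell)^{-d}$,
\begin{equation}\label{eq:Geps}
\|G^\e(W)-G^\e(W')\|\lesssim\|W-W'\|_{\Ld^2(\Ic_\e)},\qquad\|G^\e(0)\|\lesssim\ell^{-\frac d2}.
\end{equation}

\begin{prop}[Stability]\label{prop:stab}
Under the assumptions of Proposition~\ref{prop:wp}, the system~\eqref{eq:model} has a unique weak solution. For all $(\tilde u,T,W)\in X\times Y\times\Ld^2(U;\Ms)$, it satisfies
\begin{equation}\label{eq:stab}
\|\nabla(u_\e-\tilde u)\|+\|P_\e-p_\e(T)\|\lesssim(1+\kappa)(r_1+r_2+r_3),
\end{equation}
in terms of the residuals
\begin{gather*}
r_1:=\|2\D(\tilde u)-\pi_\e T\|,\qquad r_2:=\|\Div(T+\kappa G^\e(W))+h\mathds1_{U_\e}\|_{X^*},\\
r_3:=\|W-\chi_\delta\ast\D(\tilde u)\|.
\end{gather*}
\end{prop}

Proposition~\ref{prop:wp} is the case $(\tilde u,T,W)=(0,0,0)$, in view of~\eqref{eq:Geps}.

\begin{proof}
Let $(u[W],S[W])$ be given by Lemma~\ref{lem:lin}(i) with $b=h\mathds1_{U_\e}+\kappa\Div(G^\e(W))$. By~\eqref{eq:G}, the pair $(u[W],p_\e(S[W]))$ solves~\eqref{eq:weak} with $\chi_\delta\ast\D(u_\e)$ replaced by $W$. It is the only solution, as is seen by testing a difference with $X_0$ and then with the fields of Lemma~\ref{lem:rigid}(i). Weak solutions of~\eqref{eq:model} therefore correspond to fixed points of
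\[\Phi:\Ld^2(\Ic_\e;\Ms)\to\Ld^2(\Ic_\e;\Ms):W\mapsto\chi_\delta\ast\D(u[W]).\]
We split the proof into two steps.

\step1 Proof that $\Phi$ has Lipschitz constant $\lesssim\kappa\ell^{-d}$.\\
The energy estimate gives only $\kappa\ell^{-d/2}$. We gain the second factor $\ell^{-d/2}$ by duality and interior regularity, where~\cite{BDG} invokes the $\Ld^p$ theory of~\cite{Hofer}. Set
\[u:=u[W]-u[W'],\qquad S:=S[W]-S[W'],\qquad G:=\kappa(G^\e(W)-G^\e(W')),\]
so that $2\D(u)=\pi_\e S$, $\Div(S+G)=0$, and $\|S\|\lesssim\|G\|$. Both $G$ and $S\mathds1_{\Ic_\e}$ vanish outside $N:=U\cap\bigcup_{n\in\Nc_\e}\e B_2(x_n)$.

Let $V\in\Ld^2(\Ic_\e;\Ms)$ have unit norm, extend it by zero, and set $g:=\chi_\delta(-\,\cdot)\ast V$. Let $y\in H^1_0(U)^d$ solve the Stokes problem \emph{without particles},
\[-\triangle y+\nabla q=-\Div(g),\qquad\Div(y)=0,\qquad\text{in $U$}.\]
Testing this equation with $u$, and then $\Div(S+G)=0$ with $y$, we get
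\[\int_{\Ic_\e}V:\chi_\delta\ast\D(u)=(\D(y),\pi_\e S)=-(\D(y),G+S\mathds1_{\Ic_\e})\lesssim\|\nabla y\|_{\Ld^2(N)}\|G\|.\]
By~\eqref{eq:Geps}, it remains to show that $\|\nabla y\|_{\Ld^2(N)}^2\lesssim\ell^{-2d}$.

As $\e\ell\le\delta$, the hardcore condition gives $|\Ic_\e\cap B_{2\delta}(x)|\lesssim\ell^{-d}\delta^d$ for all $x$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:g}
\sup_{B_\delta(x)}\big(|g|^2+\delta^2|\nabla g|^2\big)\lesssim\ell^{-d}m(x),\qquad m(x):=\fint_{B_{2\delta}(x)}|V|^2,\qquad\int_{\R^d}m=1.
\end{equation}
In particular $\|\nabla y\|^2\lesssim\|g\|^2\lesssim\ell^{-d}$, which suffices if $\ell\le8$. If $\ell>8$, the balls $B^n:=\e B_{\ell/2}(x_n)$, $n\in\Nc_\e$, are disjoint, lie in $U$, and have diameter at most $\delta$. Recall the interior estimate for a Stokes flow with force $k$ in a ball $B_s$,
\[\sup_{B_{s/2}}|\nabla y|^2\lesssim\fint_{B_s}|\nabla y|^2+s^2\sup_{B_s}|k|^2,\]
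which follows from interior $W^{2,p}$ regularity with $p>d$, see~\cite[Section~IV.4]{Galdi}. Applying it in $B^n$ and using~\eqref{eq:g}, we find
\[\int_{\e B_2(x_n)}|\nabla y|^2\lesssim\ell^{-d}\int_{B^n}\big(|\nabla y|^2+\ell^{-d}m\big).\]
Summing over $n$ proves the claim.

\step2 Conclusion.\\
Under~\eqref{eq:small}, the map $\Phi$ is $\frac12$-Lipschitz, so it has a unique fixed point $W_\e$. Given $(\tilde u,T,W)$, Lemma~\ref{lem:lin}(ii) yields
\begin{equation}\label{eq:frozen}
\|\nabla(u[W]-\tilde u)\|+\|p_\e(S[W])-p_\e(T)\|\lesssim r_1+r_2.
\end{equation}
As $\chi_\delta$ has unit mass, it follows that
\[\|W_\e-W\|_{\Ld^2(\Ic_\e)}\le2\|\Phi(W)-W\|_{\Ld^2(\Ic_\e)}\lesssim r_1+r_2+r_3.\]
By Lemma~\ref{lem:lin}(i) and~\eqref{eq:Geps}, replacing $W$ by $W_\e$ in~\eqref{eq:frozen} thus costs at most a multiple of $\kappa(r_1+r_2+r_3)$. This is~\eqref{eq:stab}.
\end{proof}

\subsection{Qualitative homogenization}
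We now prove Theorem~\ref{th:main}, in four steps. Multiplicative constants in $\lesssim$ may also depend on $\kappa$.

\step1 The homogenized equation.\\
Consider the map that sends a divergence-free $v\in X$ to the solution $\bar u$ of the linear system~\eqref{eq:hom} with $\bar W:=\chi_{\delta_0}\ast\D(v)$. It depends only on the trace-free part of $\Ba$. By Lemma~\ref{lem:cor}, its Lipschitz constant is at most $C\kappa\lambda\le C'\kappa\ell^{-d}$, with $C,C'$ independent of $\kappa$. So~\eqref{eq:hom} is well-posed under~\eqref{eq:small}. For $\xi=(E,W)\in(\Ms)^2$, set
\[H_\xi:=J_E+\kappa(K_W+G_W),\qquad\bar H(\xi):=\E[H_\xi].\]
By Lemma~\ref{lem:cor}, $H_\xi$ is divergence-free and $\bar H$ is Lipschitz. With $\bar\xi:=(\D(\bar u),\bar W)$, equation~\eqref{eq:hom} and the definition of $\bar p$ give
\begin{equation}\label{eq:hom2}
-\Div\big(\bar H(\bar\xi)-\bar p\Id\big)=(1-\lambda)h,\qquad\int_U\bar p=0.
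\end{equation}

\step2 An approximate solution.\\
Fix $\tau>0$. Approximate $\bar\xi$ in $\Ld^2(U)$ by a step function on disjoint cubes that almost fill $U$, and approximate the indicator functions of these cubes by smooth cut-offs. This provides finitely many constants $\xi_j=(E_j,W_j)$ and functions $\zeta_j\in C^\infty_c(U;[0,1])$, $j\ge1$, with disjoint supports, such that
\begin{equation}\label{eq:rho}
\|\rho\|\le\tau,\qquad\rho:=\sum_j\zeta_j|\bar\xi-\xi_j|+\zeta_0\langle\bar\xi\rangle,\qquad\zeta_0:=1-\sum_j\zeta_j.
\end{equation}
(Sums over $j$ run over $j\ge1$.) In particular,
\begin{equation}\label{eq:step}
\Big\|\!\D(\bar u)-\sum_j\zeta_jE_j\Big\|+\Big\|\bar H(\bar\xi)-\sum_j\zeta_j\bar H(\xi_j)\Big\|\lesssim\tau.
\end{equation}
Set $\varphi_j:=\psi_{E_j}+\kappa\phi_{W_j}$. By definition of $X$ in the stationary framework, there are \emph{stationary} fields $v_j$, with $v_j,\nabla v_j\in\Ld^2(\Omega)$, such that $\E[|\nabla(v_j-\varphi_j)|^2]\le\tau^2$. We shall apply Proposition~\ref{prop:stab} to the triple $(\tilde u_\e,T_\e,\bar W)$, where
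\[\tilde u_\e:=\bar u+\e\sum_j\zeta_jv_j(\tfrac\cdot\e),\qquad T_\e:=\sum_j\zeta_j(J_{E_j}+\kappa K_{W_j})(\tfrac\cdot\e)-\bar p\Id.\]
We fix a realization for which the ergodic theorem in~(F2) holds for the finitely many stationary fields that appear below. The notation $O(\cdot)$ allows for dependence on $\tau$ and on this realization. We take $\e$ so small that $\e\ell\le\delta$ and that $n\in\Nc_\e$ whenever $\e B_2(x_n)$ meets the support of some $\zeta_j$, $j\ge1$. Since $\Ic_\e$ and $\e\Ic$ eventually coincide on each compact subset of $U$, we also have $\mathds1_{U_\e}\to1-\lambda$ weakly-$*$ in $\Ld^\infty(U)$.

\step3 Proof that $\limsup_{\e\downarrow0}(r_1+r_2+r_3)\lesssim\tau$.\\
\emph{First residual.} By~\eqref{eq:JK},
\[\D(\tilde u_\e)-\tfrac12\pi_\e T_\e=\Big(\!\D(\bar u)-\sum_j\zeta_jE_j\Big)+\sum_j\zeta_j\D(v_j-\varphi_j)(\tfrac\cdot\e)+\e\sum_jv_j(\tfrac\cdot\e)\otimes_s\nabla\zeta_j.\]
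The first term is bounded by~\eqref{eq:step}, and the last one is $O(\e)$. By the ergodic theorem and the disjointness of the supports, the squared norm of the middle term converges to a limit that is at most $\tau^2|U|$.

\smallskip\noindent
\emph{Second residual.} Set $R_\e:=G^\e(\bar W)-\sum_j\zeta_jG_{W_j}(\frac\cdot\e)$. By~\eqref{eq:hom2} and $\Div(H_{\xi_j})=0$,
\begin{multline*}
\Div(T_\e+\kappa G^\e(\bar W))+h\mathds1_{U_\e}=\sum_j\big(H_{\xi_j}(\tfrac\cdot\e)-\bar H(\xi_j)\big)\nabla\zeta_j+\big(\mathds1_{U_\e}-(1-\lambda)\big)h\\
+\Div\Big(\sum_j\zeta_j\bar H(\xi_j)-\bar H(\bar\xi)+\kappa R_\e\Big).
\end{multline*}
The first two terms tend to zero weakly in $\Ld^2(U)$, hence strongly in $H^{-1}(U)$ by Rellich's theorem. In view of~\eqref{eq:step}, only $R_\e$ is left to estimate. Let $\bar W_n$ and $\zeta_{j,n}$ be the averages of $\bar W$ and $\zeta_j$ over $\e I_n$. As $\zeta_j=\zeta_{j,n}+O(\e)$ on $\e B_2(x_n)$, we have in $\Ld^2(U)$,
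\[R_\e=\sum_{n\in\Nc_\e}A_n(\tfrac\cdot\e)+O(\e),\qquad A_n:=G_n(\bar W_n)-\sum_j\zeta_{j,n}G_n(W_j).\]
Since $\zeta_{0,n}+\sum_j\zeta_{j,n}=1$, the bounds~\eqref{eq:Glip} give
\[\|A_n\|_{\Ld^2(\R^d)}\lesssim\sum_j\zeta_{j,n}|\bar W_n-W_j|+\zeta_{0,n}\langle\bar W_n\rangle\le\fint_{\e I_n}\big(\rho+O(\e)\langle\bar W\rangle\big).\]
By bounded overlap, Jensen's inequality, and~\eqref{eq:rho}, we conclude that $\|R_\e\|\lesssim\tau+O(\e)$.

\smallskip\noindent
\emph{Third residual.} As $\|\tilde u_\e-\bar u\|=O(\e)$, moving the derivative onto the kernel yields
\[r_3\le\|\chi_{\delta_0}\ast\D(\bar u)-\chi_\delta\ast\D(\bar u)\|+\|\nabla\chi_\delta\|_{\Ld^1}\|\tilde u_\e-\bar u\|=o(1)+O(\tfrac\e\delta)\to0.\]

\step4 Conclusion.\\
Proposition~\ref{prop:stab} and Step~3 give the corrector estimate
\begin{equation}\label{eq:final}
\limsup_{\e\downarrow0}\big(\|\nabla(u_\e-\tilde u_\e)\|+\|P_\e-p_\e(T_\e)\|\big)\lesssim\tau.
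\end{equation}
By the ergodic theorem, $\tilde u_\e\cvf\bar u$ in $H^1_0(U)^d$. As the corrector pressures are centered, we also have in $\Ld^2(U)$,
\[-\tfrac1d(\tr T_\e)\mathds1_{U_\e}=\bar p\,\mathds1_{U_\e}+\sum_j\zeta_j(\Sigma_{E_j}+\kappa\Pi_{W_j})(\tfrac\cdot\e)\cvf(1-\lambda)\bar p.\]
This limit has zero integral, so $p_\e(T_\e)\cvf(1-\lambda)\bar p$ as well. By~\eqref{eq:final}, the family $(u_\e,P_\e\mathds1_{U_\e})$ is bounded in $H^1_0(U)^d\times\Ld^2(U)$ as $\e\downarrow0$, and each of its weak limit points lies at distance $\lesssim\tau$ from $(\bar u,(1-\lambda)\bar p)$. Almost surely, this holds simultaneously for all $\tau=\frac1k$, $k\ge1$, and Theorem~\ref{th:main} follows.\qed

\end{document}
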